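\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{\bf Menshov universality of Taylor series in rotation invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beise and M\"uller proved that the generic function in a Bergman space has a Taylor series which is universal in the sense of Menshov. We show that this holds in every rotation and shift invariant Banach space of holomorphic functions with dense polynomials which is not contained in a Hardy space, provided that the norm is monotone in the coefficients or in the modulus of some derivative. Without the proviso the result remains true for the real parts of the partial sums, but it fails for the partial sums themselves. For the Bergman spaces and the little Bloch space we also find the exact Hausdorff gauge of the exceptional sets.
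\end{abstract}

\section{Introduction and main results}

Let $H(\DD)$ be the space of holomorphic functions in the unit disc, with locally uniform convergence. For $f(z)=\sum_{\nu\ge0}a_\nu z^\nu$ in $H(\DD)$ put $s_nf(z):=\sum_{\nu\le n}a_\nu z^\nu$. We write $m$ for normalized arc length on the unit circle $\T$ and $\|\cdot\|_r$ for the (quasi)norm of $L^r(m)$. The Hardy spaces, the Bergman spaces and the little Bloch space are denoted by $H^r$, $A^p$ and $B_0$. The function $f$ is \emph{Menshov universal} if every measurable $g:\T\to\C$ is the almost everywhere limit of a subsequence of $(s_nf)$.

There is an obstruction to this behaviour. By a theorem of Gardiner and Manolaki \cite{GM}, the limit of a subsequence of $(s_nf)$ and the nontangential limit $f^*$ agree at almost every point where both exist.

Positive results have been obtained one family of spaces at a time. Kahane and Nestoridis \cite{KN} proved that Menshov universality is generic among the series with coefficients in $\ell^p$, $p>2$. Beise and M\"uller \cite[Theorem 1.3]{BM} proved it for $A^p$, using Khrushchev's work \cite{Kh} on simultaneous approximation, and asked about $B_0$. Limani \cite{Li} answered their question. He showed that the little Bloch space with a regular majorant $w$ admits simultaneous approximation on a set of positive measure exactly when $\int_0^1w(t)^2\,dt/t=\infty$. He also decomposed subsets of $\T$ into an approximation part and a rigid part, a result which by itself does not tell whether the first part can be nontrivial. Charpentier, Espoullier and Zarouf \cite{CEZ} gave a new proof for Orlicz coefficient spaces $\ell^\phi$ with $\phi(t)=o(t^2)$.

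Our first aim is to show that, in a class containing all these spaces, boundary values are the only obstruction. We call a Banach space $X$, continuously embedded in $H(\DD)$, \emph{admissible} if the polynomials form a dense subspace, the rotations $R_\zeta f(z):=f(\zeta z)$, $\zeta\in\T$, are isometries of $X$, and the shift $f\mapsto zf$ is bounded on $X$. We call $X$
\begin{itemize}
\item \emph{solid} if $\|g\|_X\le C\|f\|_X$ for all polynomials $f,g$ such that $|a_\nu(g)|\le|a_\nu(f)|$ for every $\nu$;
\item \emph{monotone} if, for some $k\ge0$, we have $\|g\|_X\le C\|f\|_X$ for all polynomials $f,g$ such that $|g^{(k)}|\le|f^{(k)}|$ in $\DD$ and $g^{(j)}(0)=0$ for $j<k$.
\end{itemize}
The closures of the polynomials in Hardy spaces, in BMOA, and in Bergman, growth, Bloch, Dirichlet, Besov and mixed norm spaces with arbitrary radial weights are monotone.

\begin{thm}\label{main}
Let $X$ be admissible, and solid or monotone. Then exactly one of the following holds.
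\begin{enumerate}
\item[(i)] $X\subset H^r$ for all $0<r<1$.
\item[(ii)] For each infinite $\Lambda\subset\N$, comeagre many $f\in X$ are Menshov universal, with the subsequences taken from $(s_nf)_{n\in\Lambda}$.
\end{enumerate}
If $X$ is solid, then (i) is equivalent to $X\subset H^2$.
\end{thm}

So a single function in $X$ without nontangential limits on a set of positive measure forces generic universality. The proof is in Section \ref{sec2}, as is that of the following consequences.

\begin{corollary}\label{examples}
In each of the following spaces, (ii) holds if and only if the stated condition is satisfied.
\begin{enumerate}
\item The space of series with $a_\nu=o(w_\nu)$, where $w_\nu>0$, $\inf w_{\nu+1}/w_\nu>0$ and $\limsup w_\nu^{1/\nu}\le1$. The condition is $\sum w_\nu^2=\infty$.
\item The closure of the polynomials in $\ell^\phi$, for a nondegenerate Orlicz function $\phi$. The condition is $\liminf_{t\to0}\phi(t)/t^2=0$.
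\item The Besov space $X_{p,q}$, $1\le p,q<\infty$, with norm given by
\[
\|f\|^q=|f(0)|^q+\int_0^1\|f'(\rho\,\cdot)\|_p^q\,(1-\rho)^{q-1}\,d\rho .
\]
The condition is $q>\min(p,2)$.
\end{enumerate}
\end{corollary}

The first item is an analogue of Ivashev-Musatov's theorem \cite{IM} for universal series. For $p<q\le2$ the space $X_{p,q}$ contains no Hadamard gap series outside $H^2$, so it contains none of the spaces for which universality is proved in the papers quoted above.

\begin{remark}
Neither kind of invariance can be dropped. The solid norm $\max_k|a_{2^k}|+\sum_{\nu\notin\{1,2,4,\dots\}}|a_\nu|$ is rotation invariant. By Zygmund's theory of gap series \cite[Chapter V]{Zyg}, the resulting space violates (i), and all almost everywhere limits of subsequences of $(s_nf)$ lie in $L^2$. The closure of the polynomials in the monotone norm $\sup_\DD|(1-z)^3f(z)|$ is shift invariant. It contains $(1-z)^{-2}\notin H^{1/2}$, and by \cite{GM} it contains no Menshov universal function.

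For monotone spaces, shift invariance follows from the other hypotheses. This is clear for $k=0$. For $k\ge1$ use
\[
(zf)^{(k)}=kf^{(k-1)}(0)+zf^{(k)}(z)+kz\int_0^1f^{(k)}(tz)\,dt
\]
and the fact that dilates are averages of rotations.
\end{remark}

One would like to have Theorem \ref{main} for all admissible spaces. The next two theorems settle how much of this is true.

\begin{thm}\label{general}
Let $X$ be any admissible space.
\begin{enumerate}
\item Exactly one of (i) and the following statement holds.
\begin{enumerate}
\item[(ii$'$)] For each infinite $\Lambda\subset\N$ and comeagre many $f\in X$, every measurable $g:\T\to\R$ is the almost everywhere limit of a subsequence of $(\re s_nf)_{n\in\Lambda}$.
\end{enumerate}
\item $X$ contains a Menshov universal function if and only if there are polynomials $P_j\to0$ in $X$ whose distributions under $m$ converge weakly to a probability measure with finite, nonzero second moment. In this case (ii) holds.
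\end{enumerate}
\end{thm}

\begin{thm}\label{counter}
There is an admissible space which is contained in no $H^r$, $r>0$, and which contains no Menshov universal function.
\end{thm}

The proofs are in Sections \ref{sec2} and \ref{sec3}. The reason for the difference is that a symmetric random walk with tails $O(1/t)$ is recurrent on the line, while in the plane it may be transient.

We finally ask how far ``almost everywhere'' can be improved in the theorems of Beise--M\"uller and Limani. As noted in \cite{BM}, a result of Shkarin \cite{Sh} shows that for $f\in A^p$ at most one continuous function is the \emph{everywhere} limit of a subsequence of $(s_nf)$ on a given arc. Let $h$ be a gauge function (continuous and increasing, with $h(0)=0$), and let $\mathcal H^h$ be the associated Hausdorff measure.

\begin{thm}\label{gauge}
Let either $X=A^p$, $1\le p<\infty$, and $\lambda(t)=\log(e/t)$, or $X=B_0$ and $\lambda(t)=1+\log\log(e/t)$.
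\begin{enumerate}
\item If $\liminf_{t\to0}h(t)/(t\lambda(t))=0$, then for comeagre many $f\in X$ every $g\in C(\T)$ is the pointwise limit of a subsequence of $(s_nf)$ outside a set of $\mathcal H^h$-measure zero.
\item Otherwise, for every $f\in X$ and every arc, at most one continuous function on the arc is such a limit.
\end{enumerate}
\end{thm}

The case $h(t)=t$ of the first part is equivalent to generic Menshov universality. The proof is in Section \ref{sec4}. We do not describe the individual closed sets of uniform universality for $B_0$, which is a further question in \cite{BM}. For results on individual sets see \cite{Kh,Li,BLM}.

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec2}

We combine the random rotations of Stein's maximal principle \cite{St} with a stopping argument. Stopped martingales were used to represent measurable functions by Gundy \cite{Gu}, and probabilistic methods for simultaneous approximation go back to Kahane and Katznelson \cite{KK}.

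In this section $X$ is admissible, and $\Pi$ denotes either the identity of $\C$ or the real part. The letters $c,C$ stand for positive constants.

\begin{lemma}\label{rog}
If $f\in X$ and a subsequence $\Pi s_{n_j}f$ tends to $g$ in measure, then there are polynomials $P_j\to f$ in $X$ with $\Pi P_j\to g$ in measure.
\end{lemma}

\textit{Proof}. Consider the Rogosinski means
\[
\rho_nf(z):=\tfrac12\big(s_nf(e^{i\pi/(2n)}z)+s_nf(e^{-i\pi/(2n)}z)\big)=\sum_{\nu\le n}\cos\Big(\frac{\pi\nu}{2n}\Big)a_\nu z^\nu .
\]
The function $\cos(\pi x/2)1_{[-1,1]}(x)$ has an integrable Fourier transform. Hence the $\rho_n$ are averages of rotations against measures of bounded mass, and so they are uniformly bounded on $X$. They converge to the identity on polynomials, and therefore on $X$. Since rotation is continuous for convergence in measure, $P_j:=\rho_{n_j}f$ will do. \hfill$\Box$\\

If (i) holds, the inclusion $X\subset H^{1/2}$ is continuous by the closed graph theorem, and the lemma gives $g=\Pi f^*$. Thus (i) excludes both (ii) and (ii$'$).

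Let $\omega_1,\zeta_1,\omega_2,\zeta_2,\dots$ be independent and uniformly distributed on $\T$. Given polynomials $f_j$ and integers $N_j\ge1$, we form the random polynomials
\begin{equation}\label{random}
F_j(z):=\sum_{i=1}^{N_j}\omega_if_j(\zeta_iz).
\end{equation}
We always have $\|F_j\|_X\le N_j\|f_j\|_X$. The law of $F_j(z)$ is rotation invariant and is the same for all $z\in\T$.

\begin{lemma}\label{walk}
Suppose that $N_j\|f_j\|_X\to0$ and that $F_j(1)$ converges in law to a random variable $\xi$ with $\PP(\xi\ne0)>0$ and
\[
1-\E\cos(t\re\xi)\le C|t|^d\qquad(t\in\R).
\]
If $d=2$, then (ii) holds. If $d=1$, then (ii$\,'$) holds.
\end{lemma}

\textit{Proof}. Let $\Pi$ be the identity if $d=2$ and the real part if $d=1$, so that its range is $\R^d$. Let $(S_l)_{l\ge0}$ be the random walk with $S_0=0$ and steps distributed as $\Pi\xi$. The characteristic function $\chi$ of a step is real and radial, and by hypothesis $\int_{|t|<\delta}dt/(1-\chi(t))=\infty$ for every $\delta>0$, the integral being taken in $\R^d$. By the Chung--Fuchs theorem \cite{CF}, this implies that the walk is recurrent and almost surely visits every open set which it can reach with positive probability. The support of $\xi$ contains a circle about $0$, so these are all nonempty open subsets of $\R^d$.

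Fix $\eps>0$, let $U:=\{w\in\R^d:|w|<\eps\}$, and put
\[
v_L(w):=\PP(w+S_l\in U\text{ for some }0\le l\le L).
\]
The functions $v_L$ are lower semicontinuous and increase to $1$. Moreover $v_0=1_U$ and
\begin{equation}\label{recursion}
v_{L+1}(w)=\E\,v_L\big(w+1_{\R^d\setminus U}(w)\,\Pi\xi\big).
\end{equation}
Fix an open ball $B\subset X$ and a measurable $g:\T\to\R^d$, and define
\[
\beta_L:=\sup\Big\{\int_\T v_L(\Pi P-g)\,dm:\ P\in B\text{ a polynomial}\Big\}.
\]
We claim that $\beta_{L+1}\le\beta_L$.

Let $P\in B$ be a polynomial, and put $w:=\Pi P-g$ and $A:=\{|w|\ge\eps\}$. By the theorems of Lusin and Mergelyan there are polynomials $\phi_j\to1_A$ in measure. Multiplication by each $\phi_j$ is bounded on $X$. After passing to a subsequence of $(F_j)$, we may therefore assume that $P+\phi_jF_j\in B$ for all $j$ and all outcomes.

Under $m\otimes\PP$ the variables $z$ and $F_j(z)$ are independent, and $(F_j(z))_j$ is tight. Hence $\Pi(P+\phi_jF_j)(z)-g(z)$ converges in law to $w(z)+1_A(z)\Pi\xi$, with $\xi$ independent of $z$. Lower semicontinuity and \eqref{recursion} give
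\[
\beta_L\ge\liminf_{j\to\infty}\E\int_\T v_L\big(\Pi(P+\phi_jF_j)-g\big)\,dm\ge\int_\T v_{L+1}(w)\,dm,
\]
which proves the claim.

By monotone convergence $\beta_L\to1$, and so $\beta_0=1$. This means that the functions $\Pi P$, with $P$ a polynomial in $B$, are dense in the separable space $L^0$ of measurable $\R^d$-valued functions with convergence in measure.

Now $s_nP=P$ for large $n$. Consequently, for each nonempty open $V\subset L^0$ and each $N$, the open set of all $f\in X$ with $\Pi s_nf\in V$ for some $n\in\Lambda$, $n\ge N$, is dense. We intersect these sets over $N$ and a countable base of sets $V$. As convergence in measure implies almost everywhere convergence of a subsequence, the lemma follows. \hfill$\Box$\\

For a bounded measurable function $u$ on $\T$, not almost everywhere zero, we put
\[
W(u):=\max_{t>0}\ t\,m(|u|\ge t).
\]
Recall that $\|u\|_r\le C_rW(u)$ for $r<1$. After multiplying $u$ by a constant, the maximum is attained at $t=1$. We then call $u$ \emph{normalized}, and with $a:=W(u)\le1$ we have
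\begin{equation}\label{tail}
m(|u|\ge1)=a,\qquad m(|u|\ge t)\le a/t\quad(t>0).
\end{equation}

\textit{Proof of Theorem \ref{general}}. 1. Suppose that (i) fails. Then $W(f)/\|f\|_X$ is unbounded on the polynomials. Choose normalized polynomials $f_j$ such that $a_j:=W(f_j)$ satisfies $\|f_j\|_X/a_j\to0$, and put $N_j:=\lceil1/a_j\rceil\le2/a_j$. Then $N_j\|f_j\|_X\to0$. Using $1-x^N\le N(1-x)$ for $|x|\le1$ and \eqref{tail}, we find
\[
1-\E\cos(t\re F_j(1))\le2N_j\int_\T\min(1,t^2|f_j|^2)\,dm\le4N_ja_j|t|\le8|t|.
\]
So the rotation invariant laws of $F_j(1)$ are tight. A subsequence converges to a limit $\xi$ obeying the same bound. By L\'evy's inequality for sums of independent symmetric variables,
\[
2\,\PP(|F_j(1)|\ge1)\ge\PP\Big(\max_{i\le N_j}|f_j(\zeta_i)|\ge1\Big)=1-(1-a_j)^{N_j}\ge1-1/e .
\]
Hence $\PP(|\xi|\ge1)>0$, and Lemma \ref{walk} applies with $d=1$.

2. If such $P_j$ exist, Lemma \ref{walk} applies with $f_j=P_j$, $N_j=1$ and $d=2$. Conversely, let $f$ be Menshov universal. Apply Lemma \ref{rog} with $g=1$ and with $g=0$, and subtract. This gives polynomials which tend to $0$ in $X$ and to $1$ in measure. \hfill$\Box$\\

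To get a finite variance we use the following criterion.

\begin{lemma}\label{moment}
If (ii) fails, then there is a constant $C$ such that all polynomials $f$ satisfy
\begin{equation}\label{interp}
\|f\|_2^3\le C\,\|f\|_X\|f\|_4^2 .
\end{equation}
\end{lemma}

\textit{Proof}. Otherwise there are polynomials with $\|f_j\|_X\|f_j\|_4^2/\|f_j\|_2^3\to0$. Put $N_j:=\lceil\|f_j\|_4^4/\|f_j\|_2^4\rceil$ and rescale so that $N_j\|f_j\|_2^2=1$. Then
\[
N_j\|f_j\|_X\le\sqrt2\,\|f_j\|_X\|f_j\|_4^2/\|f_j\|_2^3\to0 .
\]
The polynomials \eqref{random} satisfy $\E|F_j(1)|^2=1$ and $\E|F_j(1)|^4\le2+N_j\|f_j\|_4^4\le3$. A subsequence thus converges in law to some $\xi$ with $\E|\xi|^2=1$, and Lemma \ref{walk} with $d=2$ gives (ii). \hfill$\Box$\\

The next lemma adapts the classical truncation by outer functions to the area integral. For $k\ge1$ let $\Gamma(\zeta):=\{z:|z-\zeta|<2(1-|z|)\}$ and
\[
Sf(\zeta):=\Big(\int_{\Gamma(\zeta)}|f^{(k)}(z)|^2(1-|z|)^{2k-2}\,dA(z)\Big)^{1/2},
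\]
where $A$ is area measure. For $k=0$ let $Sf:=|f^*|$. We use the known equivalence (see \cite{AB} for $k\ge1$)
\begin{equation}\label{area}
\|f\|_r\asymp\sum_{j<k}|f^{(j)}(0)|+\|Sf\|_r\qquad(0<r<\infty,\ f\in H^r).
\end{equation}

\begin{lemma}\label{trunc}
If $X$ is monotone and satisfies \eqref{interp}, then (i) holds.
\end{lemma}

\textit{Proof}. Let $k$ be as in the definition of monotonicity. By \eqref{area} it suffices to prove $W(Sf)\le C\|f\|_X$ for polynomials $f$ with $f^{(k)}\ne0$. We may assume that $Sf$ is normalized, and put $a:=W(Sf)$ and $u:=\log^+Sf$. From \eqref{tail} we get
\begin{equation}\label{small}
\int_\T u\,dm\le a,\qquad\int_\T\min(Sf,1)^4\,dm\le\tfrac43a .
\end{equation}
Let $b$ be the outer function with $|b|=e^{-Ku}$ on $\T$, where $K\ge1$ is an absolute constant chosen below. Define $F$ by $F^{(k)}=bf^{(k)}$ and $F^{(j)}(0)=0$ for $j<k$. We claim that
\begin{equation}\label{two}
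\|F\|_4^4\le Ca,\qquad\|F\|_2^2\ge ca .
\end{equation}
If $k=0$ we take $K=1$. Then $|F|=\min(|f|,1)$ on $\T$, and the claim is clear.

Let $k\ge1$. The arc $I_z:=\{\zeta\in\T:z\in\Gamma(\zeta)\}$ has measure comparable to $1-|z|$. We fix $K$ so that the Poisson kernel for $z$ is at least $1/(Km(I_z))$ on $I_z$. Jensen's inequality then gives
\[
|b(z)|^2\le\frac1{m(I_z)}\int_{I_z}e^{-2u}\,dm .
\]
Let $\mathsf M$ be the uncentred Hardy--Littlewood maximal operator. For $\phi\ge0$ we obtain $|b(z)|^2\int_{I_z}\phi\,dm\le\int_{I_z}e^{-2u}\,\mathsf M\phi\,dm$. Integrate this against $|f^{(k)}|^2(1-|z|)^{2k-2}\,dA$ to get
\[
\int_\T(SF)^2\phi\,dm\le\int_\T(Sf)^2e^{-2u}\,\mathsf M\phi\,dm=\int_\T\min(Sf,1)^2\,\mathsf M\phi\,dm .
\]
Since $\mathsf M$ is bounded on $L^2$, duality, \eqref{small} and \eqref{area} yield the first estimate in \eqref{two}.

By the weak type inequality for $\mathsf M$ and \eqref{small}, there is an absolute constant $K'$ with $m(\mathsf Mu>K')\le a/2$. If $\mathsf Mu(\zeta)\le K'$, then $|b|\ge c$ throughout $\Gamma(\zeta)$. Thus $SF\ge c$ on $\{Sf\ge1\}\cap\{\mathsf Mu\le K'\}$, a set of measure at least $a/2$. This gives the second estimate.

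Finally, replace $b$ by its Fej\'er means in the definition of $F$. We obtain polynomials which tend to $F$ in $H^4$ and, by monotonicity, have norm at most $C\|f\|_X$ in $X$. Now \eqref{interp} and \eqref{two} give $a^{3/2}\le C\|f\|_X\,a^{1/2}$, as required. \hfill$\Box$\\

\textit{Proof of Theorem \ref{main}}. We know that (i) and (ii) exclude each other. Suppose that (ii) fails, so that \eqref{interp} holds. If $X$ is monotone, Lemma \ref{trunc} gives (i).

Let $X$ be solid and let $f$ be a polynomial. By Khinchin's inequality we can change the signs of its coefficients so that the new polynomial $\tilde f$ satisfies $\|\tilde f\|_4\le2\|f\|_2$. Then \eqref{interp} for $\tilde f$ yields $\|f\|_2\le C\|f\|_X$. Hence $X\subset H^2$, which also proves the last assertion. \hfill$\Box$\\

\textit{Proof of Corollary \ref{examples}}. The first two spaces are admissible and solid, and the stated conditions say exactly that they are not contained in $H^2$. If $q\le\min(p,2)$, then $X_{p,q}\subset X_{q,q}\subset H^q$ by the Littlewood--Paley inequality.

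In the remaining cases we show that \eqref{interp} fails. For polynomials $F,b$, the norm of $X_{p,q}$ satisfies
\[
\|F+z^nb\|^q\to\|F\|^q+c_q\|b\|_p^q\qquad(n\to\infty),
\]
because the contribution of $z^nb$ concentrates at $\rho=1$. So for rapidly increasing $n_j$, the polynomial $F=\sum_{j=1}^Nz^{n_j}b_j$ satisfies $\|F\|^q\asymp\sum\|b_j\|_p^q$ and $\|F\|_2^2=\sum\|b_j\|_2^2$.

If $q>2$, take $b_j=N^{-1/2}$. Then $\|F\|\asymp N^{1/q-1/2}$, $\|F\|_2=1$ and $\|F\|_4^4\le2$.

If $q>p$, take $b_j(z)=\big(N^{-1}\sum_{\nu<N}(e^{2\pi ij/N}z)^\nu\big)^2$. Then $\sum|b_j|=1$ on $\T$, so $|F|\le1$. Moreover $\|F\|_2\ge c$ and $\|F\|\le CN^{1/q-1/p}$. In both cases let $N\to\infty$. \hfill$\Box$

\begin{remark}
The proof of Lemma \ref{walk} works with any Borel probability measure $\sigma$ on $\T$ in place of $m$, the $\omega_i$ and $\zeta_i$ remaining uniform. So whenever (ii) or (ii$'$) holds, it also holds for convergence $\sigma$-almost everywhere.
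\end{remark}

\section{Proof of Theorem \ref{counter}}\label{sec3}

We build a space whose small elements behave like a transient random walk. Let $\xi,\xi_1,\xi_2,\dots$ be independent complex random variables with $\E\exp(i\re(\bar t\xi))=\exp(-|t|^{3/2})$ for $t\in\C$. Then $\PP(|\xi|>s)=O(s^{-3/2})$, and $\sum c_j\xi_j$ has the law of $(\sum|c_j|^{3/2})^{2/3}\xi$.

If $p_s$ is the density of $s^{2/3}\xi$, then $\int_0^\infty p_s(w)\,ds=c|w|^{-1/2}$ by scaling. Since $p_s*p_{s'}=p_{s+s'}$, the $1$-Lipschitz function $\psi(w):=\min(1,|w|^{-1/2})$ satisfies
\begin{equation}\label{excessive}
\E\,\psi(w+\gamma\xi)\le\psi(w)\qquad(w,\gamma\in\C).
\end{equation}

The \emph{atoms} of a polynomial $f$ are the functions $\gamma2^{-l}z^lR_\zeta f$ with $|\gamma|\le1$, $l\ge0$ and $\zeta\in\T$. Their closed convex hull $K(f)$ in $C(\T)$ is compact and rotation invariant.

\begin{lemma}\label{stable}
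Let $\mathcal U\subset C(\T)$ be compact, $\eps>0$ and $n\in\N$. There is a polynomial $f$ with $|a_\nu(f)|\le\nu$ for all $\nu$, with $m(|f|>n)\ge1/2$, and with
\[
\int_\T\psi(u+g)\,dm\le\int_\T\psi(u)\,dm+\eps\qquad(u\in\mathcal U,\ g\in K(f)).
\]
\end{lemma}

\textit{Proof}. Let $N$ be large. All constants below are independent of $N$. For $1\le j\le N$ put $k_j(z):=N^{-1}\sum_{\nu=N}^{2N-1}(e^{2\pi ij/N}z)^\nu$. The usual estimates for the Dirichlet kernel give, on $\T$,
\[
1=\sum_j|k_j|^2\le\sum_j|k_j|^{3/2}\le C,\qquad\|k_j\|_1\le C\,\frac{\log N}N .
\]
Choose $A$ with $\PP(A|\xi|\le n)\le1/8$, and let $f:=A\sum_j\xi_jk_j$. Then $\E\,m(|f|\le n)\le1/8$ and $\E\|f\|_{4/3}^{4/3}\le C$. So there is a constant $B$ for which the event
\[
\mathcal E:=\{m(|f|>n)\ge1/2\text{ and }\|f\|_{4/3}\le B\}
\]
has probability at least $1/2$. On $\mathcal E$ the coefficient bound holds once $N\ge B$.

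We discretize $K(f)$ on $\mathcal E$ by Maurey's method \cite{Pi}. Given a convex combination $g$ of atoms, sample $M$ atoms independently according to its weights. Since $L^{4/3}$ has type $4/3$, the expected $L^{4/3}$-distance from their average to $g$ is at most $CBM^{-1/4}$. Fix $M$ so that this is less than $\eps/8$.

Up to an error less than $\eps/8$ in $L^1$, we may further restrict the parameters $\gamma$ and $l$ of each atom to fixed finite sets. Within the same error, Bernstein's inequality allows us to restrict $\zeta$ to the $N^2$-th roots of unity. Hence there is a nonrandom family $\mathcal T$ of $O(N^{2M})$ operators, each an average of $M$ operators $\gamma2^{-l}z^lR_\zeta$, such that on $\mathcal E$ every $g\in K(f)$ lies within $\eps/4$ of some $Tf$, $T\in\mathcal T$, in $L^1$.

Let $\mathcal U_0$ be a finite $\eps/8$-net of $\mathcal U$. It suffices to show that, with probability tending to $1$,
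\begin{equation}\label{net}
\int_\T\psi(u+Tf)\,dm\le\int_\T\psi(u)\,dm+\eps/2\qquad(u\in\mathcal U_0,\ T\in\mathcal T).
\end{equation}
For fixed $u,T$ and $x\in\C^N$ put $\Psi(x):=\int\psi(u+A\sum_jx_jTk_j)\,dm$. By \eqref{excessive}, applied at each point of $\T$, we have $\E\Psi(\xi_1,\dots,\xi_N)\le\int\psi(u)\,dm$. Moreover
\[
|\Psi(x)-\Psi(y)|\le\ell\sum_j|x_j-y_j|,\qquad\ell:=CN^{-1}\log N .
\]
Let $\xi_j':=\xi_j1_{\{|\xi_j|\le N^{1/4}\}}$. Replacing the $\xi_j$ by the $\xi_j'$ changes $\Psi$ by at most $Z:=\ell\sum|\xi_j-\xi_j'|$. This bound does not depend on $u$ or $T$, and $\E Z=O(N^{-1/8}\log N)$.

Changing one $\xi_j'$ changes $\Psi$ by at most $2\ell N^{1/4}$. By the bounded differences inequality \cite{McD}, the probability that $\Psi(\xi_1',\dots,\xi_N')$ exceeds its mean by $\eps/4$ is at most
\[
\exp\Big(-\frac{2(\eps/4)^2}{N(2\ell N^{1/4})^2}\Big)\le\exp\Big(-\frac{c\sqrt N}{\log^2N}\Big).
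\]
There are only $O(N^{2M})$ pairs $(u,T)$, so \eqref{net} follows. \hfill$\Box$\\

\textit{Proof of Theorem \ref{counter}}. Let $f_0:=1$. For $n\ge1$ let $f_n$ be given by Lemma \ref{stable} with $\eps=2^{-n-2}$ and $\mathcal U=-5+K(f_0)+\dots+K(f_{n-1})$. Let $X$ consist of all sums $\sum c_ig_i$, where each $g_i$ is an atom of some $f_n$ and $\sum|c_i|<\infty$. The norm is the infimum of $\sum|c_i|$ over all such representations.

Every atom satisfies $|a_\nu|\le\nu+1$. So $X$ is a Banach space continuously embedded in $H(\DD)$. It contains the polynomials as a dense subspace, the rotations are isometric, and the shift has norm at most $2$. We have $\|f_n\|_X\le1$, while $\|f_n\|_r\to\infty$ for every $r>0$. By the closed graph theorem, $X$ is contained in no $H^r$.

Since $|g|\le1$ for $g\in K(f_0)$, induction gives
\begin{equation}\label{barrier}
\int_\T\psi(P-5)\,dm\le\frac12+\sum_{n\ge1}2^{-n-2}=\frac34
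\end{equation}
for all $P\in K(f_0)+\dots+K(f_n)$ and all $n$. A polynomial $P$ with $\|P\|_X<1$ is a limit in $X$ of polynomials from these sets. Fej\'er means preserve the sets and are continuous from $X$ to $C(\T)$. So \eqref{barrier} holds for the Fej\'er means of $P$, and hence for $P$.

Suppose that $f\in X$ is Menshov universal. We may assume $\|f\|_X<1$. Lemma \ref{rog} then provides polynomials of norm less than $1$ which tend to $5$ in measure. As $\psi(0)=1$, this contradicts \eqref{barrier}. \hfill$\Box$

\section{Proof of Theorem \ref{gauge}}\label{sec4}

Let $\mathcal M_h(E)$ be the infimum of $\sum h(m(I_i))$ over all countable covers of $E\subset\T$ by open arcs. This content has the same null sets as $\mathcal H^h$. Here $\|\cdot\|$ is the norm of $A^p$ or the Bloch norm $|f(0)|+\sup(1-|z|)|f'(z)|$, according to the case.

For the first part we compose with self-maps of the disc, as Limani does in \cite{Li}, but we have to control the number of arcs involved.

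\begin{lemma}\label{selfmap}
For all small $t>0$ there is a holomorphic map $\varphi:\DD\to\DD$ with $\varphi(0)=0$ and $\|\varphi\|\le Ce^{-c\lambda(t)}$ which has the following property. There are at most $t^{-1/2}$ disjoint open arcs, of total measure at least $1-C/\lambda(t)$, such that $\varphi$ extends holomorphically across each of them and maps it injectively into $\T$.
\end{lemma}

\textit{Proof}. For $A^p$ take $\varphi(z)=z^N$ with $N=\lfloor t^{-1/2}\rfloor$.

For $B_0$ we use a finite stage of Kahane's construction \cite{Ka}. Let $n$ be the largest integer with $4^n\le t^{-1/2}$, so that $n\asymp e^{\lambda(t)}$, and put $M:=\lceil n^{1/4}\rceil$. Let $g_0:=1$. For $i<n$, on each $4$-adic arc of generation $i$ where $g_i>0$, we obtain $g_{i+1}$ by adding $-1/M,1/M,1/M,-1/M$ on the four consecutive quarters. Elsewhere $g_{i+1}:=0$. For $i>n$ put $g_i:=g_n$.

Up to time $n$, $(Mg_i)$ is a simple random walk started at $M$ and absorbed at $0$. Hence $\int g_n\,dm=1$ and $m(g_n>0)\le CM/\sqrt n\le C/\lambda(t)$. By induction, the values of $g_i$ on adjacent arcs of generation $i$ differ by at most $2/M$.

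Let $H(z):=\int\frac{\zeta+z}{\zeta-z}\,g_n(\zeta)\,dm(\zeta)$. We claim that $(1-|z|)|H'(z)|\le C/M$ (compare \cite{DSS}). We have $H'(z)=\int\kappa g_n\,dm$, where $\kappa(\zeta)=2\zeta/(\zeta-z)^2$ has mean zero. Choose $i$ with $4^{-i}\asymp\delta:=1-|z|$. Comparing $g_i$ with the generation whose arcs have length about $|\zeta-\zeta'|$ shows that
\[
|g_i(\zeta)-g_i(\zeta')|\le CM^{-1}\log(2+|\zeta-\zeta'|/\delta).
\]
Therefore $|\int\kappa g_i\,dm|\le C/(M\delta)$. For $j\ge i$, the function $g_{j+1}-g_j$ is bounded by $1/M$ and has mean zero on the arcs of generation $j$. Its integral against $\kappa$ is thus at most $C4^{-j}/(M\delta^2)$. Summation proves the claim.

Put $\varphi:=(H-1)/(H+1)$. Then $\varphi(0)=0$ and $|\varphi'|\le2|H'|$, so $\|\varphi\|\le C/M$. On each open arc of generation $n$ where $g_n=0$, the function $H$ is holomorphic and $iH$ is real and strictly monotone. These are the required arcs. \hfill$\Box$\\

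\textit{Proof of Theorem \ref{gauge}, part 1}. We first show that for each $\eps\in(0,1)$ there are polynomials $Q_t$ such that
\begin{equation}\label{Qt}
\|Q_t-1\|\to0\quad(t\to0),\qquad\mathcal M_h(|Q_t|\ge\eps)\le C(\eps)\frac{h(t)}{t\lambda(t)} .
\end{equation}
Rescale a fixed smooth nonnegative bump to a function $\chi$ of mean $1$ which vanishes outside an arc $\Gamma$ of measure $\delta$. Let $G$ be the outer function with $\log|G|=(\chi-1)\log(2/\eps)$ and $G(0)=1$. It is smooth on $\overline\DD$, and $|G|=\eps/2$ on $\T\setminus\Gamma$. We have $\log|G|=O(1/\delta)$ and $G'/G=O(\delta^{-2})$, so $|G'|\le e^{K/\delta}$ with $K=K(\eps)$.

With $\varphi$ and $c$ from Lemma \ref{selfmap}, choose $\delta:=2K/(c\lambda(t))$. Then
\[
\|G\circ\varphi-1\|\le e^{K/\delta}\|\varphi\|\le Ce^{-c\lambda(t)/2}\to0 .
\]
Consider the set of points of $\T$ which lie outside the arcs of Lemma \ref{selfmap} or are mapped into $\Gamma$. It has at most $3t^{-1/2}$ components. By L\"owner's lemma its measure is at most $C/\lambda(t)+\delta$. It can therefore be covered by $C(\eps)/(t\lambda(t))$ open arcs of measure $t$.

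At the points of the remaining compact set, the bounded function $G\circ\varphi$ is continuous and has modulus $\eps/2$. A Fej\'er mean of $G\circ\varphi$ of high order thus satisfies \eqref{Qt}.

Now let $g\in C(\T)$ and $j,N\in\N$. The set of $f\in X$ with
\[
\mathcal M_h(|s_nf-g|\ge2^{-j})<2^{-j}\quad\text{for some }n\ge N
\]
is open, since the complement of a union of open arcs is compact. To see that it is dense, let $P$ be a polynomial. By Mergelyan's theorem there is a polynomial $R$ with $|R-g|<2^{-j-1}$ outside an arc of content less than $2^{-j-1}$. The polynomials $R+(P-R)Q_t$ tend to $P$ in $X$. If $\eps$ is small, and $t\to0$ along a sequence with $h(t)/(t\lambda(t))\to0$, they eventually belong to our set.

Intersect over all $j,N$ and a countable dense set of functions $g$. If $f$ is in the intersection and $g\in C(\T)$ is arbitrary, there are $n_1<n_2<\dots$ with $\mathcal M_h(|s_{n_j}f-g|\ge2^{1-j})<2^{-j}$. The points lying in infinitely many of these sets form a set of content zero. \hfill$\Box$\\

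For the second part put $h_0(t):=t\lambda(t)$. On $(0,1]$ the function $h_0$ increases, $\lambda\ge1$ decreases, and $\int_0^t\lambda\le2h_0(t)$. The next lemma is a variant, for the exact gauge, of Falconer's large intersection argument \cite{Fa}.

\begin{lemma}\label{intersection}
Let $I$ be a closed dyadic arc and let $U_1,U_2,\dots\subset\T$ be open. Suppose that $\mathcal M_{h_0}(U_N\cap J)\ge m(J)$ for all $N$ and all open dyadic arcs $J\subset I$. Then $\mathcal H^{h_0}(I\cap\bigcap_NU_N)>0$.
\end{lemma}

\textit{Proof}. A \emph{step measure} is a probability measure whose density is constant on the dyadic arcs of some generation. Let $\mu_0$ be normalized arc length on $I$. We construct step measures $\mu_N$ with $\operatorname{supp}\mu_N\subset U_N\cap\operatorname{supp}\mu_{N-1}$ and
\begin{equation}\label{step}
\mu_N(J')\le\mu_{N-1}(J')+2^{1-N}h_0(m(J'))\qquad(J'\text{ dyadic}).
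\end{equation}

By Frostman's lemma \cite[Chapter II]{Ca}, for each open dyadic $J\subset I$ there is a probability measure $\nu_J$ with compact support in $U_N\cap J$ and $\nu_J(J')\le Ch_0(m(J'))/m(J)$ for all arcs $J'$. Averaging over the dyadic arcs of a high generation, we may take $\nu_J$ to be a step measure. The bound persists for dyadic $J'$ because $\lambda$ decreases.

Let $D$ bound the density of $\mu_{N-1}$. For large $n$ put $\mu^{(n)}:=\sum\mu_{N-1}(J)\nu_J$, summing over the arcs $J\subset I$ of generation $n$. This measure has the required support, and it satisfies the following estimates.
\begin{itemize}
\item On arcs of generation at most $n$ it agrees with $\mu_{N-1}$.
\item On all finer dyadic arcs, $\mu^{(n)}(J')\le CD\,h_0(m(J'))$.
\item Beyond some generation $n'>n$ we have $\mu^{(n)}(J')\le2^{-N}h_0(m(J'))$, because the density is bounded and $\lambda(0+)=\infty$.
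\end{itemize}
Choose $n_1<n_1'<n_2<n_2'<\dots<n_L$ with $L\ge2^NCD$, and let $\mu_N$ be the average of the $\mu^{(n_i)}$. Each generation lies in at most one range $(n_i,n_i']$, so \eqref{step} holds.

A weak limit point $\mu$ of $(\mu_N)$ is a probability measure supported in $I\cap\bigcap U_N$. By \eqref{step} it satisfies $\mu(J')\le C'h_0(m(J'))$ for all arcs $J'$. The mass distribution principle completes the proof. \hfill$\Box$\\

The remaining step is an argument of Khinchin--Ostrowski type on a set of finite entropy. It is due to Khrushchev \cite{Kh} for growth spaces, and the rigidity of such sets for $B_0$ is in \cite{Li}. The link between entropy and content goes back to Makarov \cite{Ma}.\\

\textit{Proof of Theorem \ref{gauge}, part 2}. Every $\mathcal H^h$-null set is now $\mathcal H^{h_0}$-null. Suppose that two subsequences of $(s_nf)$ have different continuous limits in the stated sense, and let $(D_j)$ be their difference. Then $D_j\to0$ in $\DD$. Moreover, there are a closed dyadic arc $I$, a zero-free $g\in C(I)$ and an $\mathcal H^{h_0}$-null set $Z$ such that $D_j\to g$ on $I\setminus Z$.

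Cauchy's formula on the circle of radius $\rho=(1+|z|)/2$ gives, uniformly in $n$,
\[
|s_nf(z)|\le C\log\frac e{1-|z|}\ \max_{|w|=\rho}|f(w)| .
\]
The maximum is $O((1-\rho)^{-2/p})$ for $A^p$ and $O(\log(e/(1-\rho)))$ for $B_0$. In both cases
\begin{equation}\label{growth}
\log|D_j(z)|\le C\lambda(1-|z|)\qquad(z\in\DD,\ j\in\N).
\end{equation}

The sets $U_N:=\{\zeta\in\T:\sup_j|D_j(\zeta)|>N\}$ are open, and $I\cap\bigcap U_N\subset Z$. By Lemma \ref{intersection} there are $N$, an open dyadic arc $J\subset I$, and open arcs $B_i$ covering $U_N\cap J$ with $\sum h_0(m(B_i))<m(J)$. Choose a closed arc $J'\subset J$ with $m(J')>\sum m(B_i)$, and let $E:=J'\setminus\bigcup B_i$. Then $E$ is closed, $m(E)>0$, and $|D_j|\le N$ on $E$.

Let $d(\zeta)$ be the normalized arc distance from $\zeta$ to $E$. Since $\int_{B_i}\lambda(d)\,dm\le Ch_0(m(B_i))$, and likewise for the arc $\T\setminus J'$, the function $\lambda(d)$ is integrable on $\T\setminus E$. Let $b$ be the outer function with $\log|b|=-K\lambda(d)$ on $\T\setminus E$ and $|b|=1$ on $E$. Put
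\[
\Omega:=\{r\zeta:\zeta\in\T,\ 0\le r<1-d(\zeta)\}.
\]
This is a Jordan domain with rectifiable boundary, and $\partial\Omega\cap\T=E$.

Let $z=(1-d(\zeta))\zeta$ with $\zeta\notin E$. The arc from $\zeta$ to a nearest point of $E$ has harmonic measure at least $c$ at $z$ with respect to $\DD$, and on it $\lambda(d)\ge\lambda(1-|z|)$. For large $K$, \eqref{growth} therefore gives $|bD_j|\le1$ on $\partial\Omega\cap\DD$. By the maximum principle, $|bD_j|\le N$ in $\Omega$.

Let $\tau:\DD\to\Omega$ be a conformal map, extended continuously to $\T$. The functions $(bD_j)\circ\tau$ are uniformly bounded and tend to $0$ in $\DD$. So their boundary values tend to $0$ weak-star in $L^\infty$.

On the other hand, $m(Z)=0$, so $\tau^{-1}(E\setminus Z)$ has positive measure by the F.\ and M.\ Riesz theorem. Almost everywhere on this set the boundary values converge to $(b\circ\tau)^*\cdot(g\circ\tau)$, which is nonzero almost everywhere. By bounded convergence this is a contradiction. \hfill$\Box$

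\end{document}
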